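\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}
\newtheorem*{axiomprime}{Axiom 4$'$}
\newcommand{\R}{\mathbb R}
\newcommand{\Rb}{\overline{\mathbb R}}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\trianglerighteq}
\newcommand{\Eu}{\overline{\mathbb E}}
\newcommand{\El}{\underline{\mathbb E}}
\DeclareMathOperator{\conv}{conv}

\title{Why only the best and the worst cases matter:\\ bracketing under ambiguity}
\author{Claude}
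\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hope-and-prepare and $\alpha$-maxmin preferences evaluate an ambiguous prospect through its worst and best scenarios alone. We derive this feature from the requirement that independent decisions can be taken separately. On convex sets of lotteries, we characterize all monotone and continuous preferences, complete or not, that are consistent with combining and replicating independent gambles. Each is the unanimity rule of a unique closed convex set of averages of worst-case and best-case exponential certainty equivalents. Expected utility is not assumed. When it is imposed on lotteries, two Hurwicz evaluations suffice, and hope-and-prepare and $\alpha$-maxmin preferences are the two extreme cases. The proof rests on a characterization of dominance between large sums of ambiguous gambles. We give the full classification for both the rectangular and the product notion of independence.
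\end{abstract}

\section{Introduction}

\begin{quotation}
\textit{``But I'll take you on if you promise to let me make 100 such bets.''}
\end{quotation}
\begin{flushright}
- A colleague of Paul Samuelson, in \textit{Risk and Uncertainty: A Fallacy of Large Numbers}.
\end{flushright}

Since \cite{H1951}, many criteria for decisions under ambiguity have summarized a set of probabilistic scenarios by the worst and the best of them. The $\alpha$-maxmin expected utility ($\alpha$-MEU) model averages the two. The hope-and-prepare preferences of \cite{BDN2024} rank two options when the two agree. Both models face the same objection: why should all the other scenarios be irrelevant? The usual axiomatizations state, in terms of comparisons with sure outcomes, that two thresholds carry all the relevant information. This identifies the behavior, but it gives a decision maker (DM) no separate reason to adopt it.

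We provide such a reason. A DM who faces several independent decisions, such as an insurer underwriting unrelated risks, needs to be able to take them one at a time. We determine all the criteria that allow her to do so, and find that they are built from best and worst cases only.

We study preferences over \textit{gambles}, which are convex sets of lotteries over real payoffs. For a lottery $p$, let $K_a(p)=\frac1a\log\int e^{ax}dp(x)$ be its certainty equivalent under constant absolute risk aversion (CARA) $-a$, extended by continuity to all $a\in[-\infty,\infty]$. We call a \textit{mixed Hurwicz evaluation} a functional
\begin{equation}\label{eq:intro}
P\longmapsto\int\Big[\alpha(a)\min_{p\in P}K_a(p)+\big(1-\alpha(a)\big)\max_{p\in P}K_a(p)\Big]\,d\mu(a),
\end{equation}
where $\mu$ is a probability measure on $[-\infty,\infty]$ and $\alpha$ is a measurable function with values in $[0,1]$.

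Our main result (Theorem \ref{th:main}) involves two substantive axioms. \textit{Bracketing} says that if $P$ is preferred to $Q$ and $P'$ to $Q'$, then the independent sum of $P$ and $P'$ is preferred to that of $Q$ and $Q'$. \textit{Replication} says that if two copies of $P$ are preferred to two copies of $Q$, then $P$ is preferred to $Q$. A monotone and continuous preorder satisfies them if and only if it is the unanimity rule of a closed convex set of mixed Hurwicz evaluations, and this set is unique. For complete preferences, replication is redundant and there is a single evaluation. The axioms do not mention extreme scenarios, and they assume neither expected utility nor any attitude toward ambiguity.

\bigskip
Suppose next that the DM maximizes expected utility when there is no ambiguity. Then the axioms leave room for \textit{at most two selves} (Theorem \ref{th:two}): there are a CARA utility $u$ and weights $\alpha_1\le\alpha_2$ such that $P\succsim Q$ if and only if, for $i=1,2$,
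\begin{equation}\label{eq:two}
\alpha_i\min_{p\in P}\int u\,dp+(1-\alpha_i)\max_{p\in P}\int u\,dp\ \ge\ \alpha_i\min_{q\in Q}\int u\,dq+(1-\alpha_i)\max_{q\in Q}\int u\,dq.
\end{equation}
The concordant hope-and-prepare preference is the case $(\alpha_1,\alpha_2)=(0,1)$, and $\alpha$-MEU is the case $\alpha_1=\alpha_2$. The whole trade-off between conviction and decisiveness thus reduces to the choice of a subinterval of $[0,1]$. When payoffs are measured in utility, as in the Anscombe--Aumann framework, the same conclusion is obtained with no restriction on attitudes toward money (Corollary \ref{cor:scale}).

These results come from a fact that involves no preferences (Theorem \ref{th:large}). If $P$ strictly beats $Q$ in the worst case and in the best case for every $a$, then any large number of independent copies of $P$ \textit{dominates} the same number of copies of $Q$. That is, the two sums can be realized by acts of which the first pays at least as much as the second in every state.

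Independence has more than one meaning for sets of priors. We first use the rectangular notion of \cite{ES2003} and \cite{P2019}. We then solve the problem for the independent product of \cite{GS1989}, on finitely generated gambles (Theorem \ref{th:product}). Further evaluations appear, and we list them explicitly. They are again best and worst cases, and (\ref{eq:two}) is unchanged.

\bigskip
Section \ref{sec:lit} discusses earlier work, and Section \ref{sec:setup} introduces the model. Section \ref{sec:rep} contains the representation and dominance theorems. Section \ref{sec:meu} derives hope-and-prepare and $\alpha$-MEU preferences, and Section \ref{sec:comp} compares degrees of incompleteness. Section \ref{sec:product} treats independent products, and Section \ref{sec:conc} concludes. Proofs are in the appendix.

\section{Related literature}\label{sec:lit}

\cite{BDN2024} characterize hope-and-prepare preferences and show that their invariant biseparable completions are (asymmetric) $\alpha$-MEU preferences. Their central axiom makes two comparisons with constant acts sufficient to rank two acts. Conditions with a similar role underlie the results on $\alpha$-MEU of \cite{GMM2004} and \cite{FIL2022}. \cite{H2023} characterizes $\alpha$-MEU for each given $\alpha\ne\frac12$ through complementary acts. In our analysis the sufficiency of the extreme scenarios is a conclusion, and so are the number of evaluations and their linearity.

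Unlike these authors, we take the set of scenarios as part of the description of an option, as do \cite{J1989}, \cite{O2007}, \cite{A2008} and \cite{GHTV2008}. Our theorems are therefore not characterizations on a fixed state space with unobserved priors, although Section \ref{sec:recover} shows how the priors can be recovered. \cite{O2007} obtains complete $\alpha$-MEU preferences over sets of lotteries from mixture independence and betweenness conditions. Theorem \ref{th:main} uses none of these conditions. Under complete ignorance, the reduction to extreme outcomes goes back to \cite{AH1972}. Their argument does not settle the question for sets of lotteries, since lotteries are only partially ordered by dominance; see the example in Section \ref{sec:disc}.

The closest result to ours is due to \cite{MPST2024}. Answering a question of \cite{GKLT2004}, they show that a monotone statistic of a \textit{single} bounded distribution is additive for independent sums if and only if it is a mixture of the $K_a$. They also relate additivity to narrow bracketing \citep{RW2009}. \cite{W2026} treats multidimensional risks. For single distributions, dominance between large sums is studied by \cite{AN2009}. Worst-case CARA certainty equivalents are studied as risk measures by \cite{LS2013}. To our knowledge, neither the additive evaluations nor the large-sample order had been determined for sets of distributions.

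We borrow from \cite{MPST2024} the use of truncated Gaussian noise and of the Riesz representation theorem; the idea that noise can create dominance is developed in \cite{PST2020}. The difficulty specific to ambiguity is that the best scenario of $P$ varies with $a$, so that there may be no pair of scenarios to which their result applies. We overcome it by making the scenario depend on the realization of the noise. For independent products we use an algebraic argument in the spirit of \cite{F2023}. The convexity conditions found there resemble those that \cite{RHT2026} obtain for mixtures of R\'enyi entropies.

\section{Setup and representation}\label{sec:setup}

\subsection{Model}

A \textit{lottery} is a finitely supported probability measure on $\R$. We write $p\ge_1q$ for first-order stochastic dominance and $p*q$ for convolution. A \textit{gamble} is a non-empty compact convex set of lotteries, called its \textit{scenarios}, that are supported in a common finite set. The set of gambles is $\G$. Any real-valued simple act $f$, together with a compact convex set of priors $C$, induces the gamble $\{p\circ f^{-1}:p\in C\}$.

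We identify a lottery $p$ with the gamble $\{p\}$ and a number $x$ with $\delta_x$. The gambles $P+x$ and $\lambda P$ are obtained by adding $x$ to all payoffs and by multiplying all payoffs by $\lambda$. The DM's preference is a binary relation $\succsim$ on $\G$, with asymmetric part $\succ$ and symmetric part $\sim$.

We say that $P$ \textit{dominates} $Q$, written $P\dom Q$, if for every $q\in Q$ there is $p\in P$ with $p\ge_1q$, and for every $p\in P$ there is $q\in Q$ with $p\ge_1q$. This is state-wise dominance: $P\dom Q$ if and only if $P$ and $Q$ are induced, under a common set of priors, by acts $f\ge g$.\footnote{If $P\dom Q$, take as states the pairs $(x,y)$ of payoffs of $P$ and $Q$ with $x\ge y$, as acts the two coordinates, and as priors all the probabilities whose marginals lie in $P$ and $Q$. The converse is immediate.}

The \textit{independent sum} of $P$ and $Q$ is
\[
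P\oplus Q=\Big\{\sum_x p(x)\,(\delta_x*q_x)\ :\ p\in P,\ q_x\in Q\text{ for all }x\Big\}.
\]
Whatever the first gamble pays, the set of possible distributions of the second is $Q$. The operation is associative but not commutative. If $r$ is a lottery, then $P\oplus r=\{p*r:p\in P\}$. We write $P^n$ for the sum of $n$ copies of $P$.

\subsection{Mixed Hurwicz preferences}

\subsubsection{Definition}

Let $\Rb=[-\infty,\infty]$. Put $u_a(x)=e^{ax}/a$ for $a\in\R\setminus\{0\}$ and $u_0(x)=x$. For $a\in\R$, let $K_a(p)=u_a^{-1}(\int u_a\,dp)$. Let $K_{-\infty}(p)$ and $K_\infty(p)$ be the least and greatest points of the support of $p$. The function $K(p):a\mapsto K_a(p)$ is continuous and non-decreasing on $\Rb$. The worst-case and best-case values of a gamble are
\[
W_a(P)=\min_{p\in P}K_a(p),\qquad B_a(P)=\max_{p\in P}K_a(p).
\]
Let $\Omega=\{w,b\}\times\Rb$. The \textit{profile} of $P$ is the function $V(P):\Omega\to\R$ that takes the value $W_a(P)$ at $(w,a)$ and $B_a(P)$ at $(b,a)$. It is continuous (Lemma \ref{lem:basic}). The set $\Delta(\Omega)$ of Borel probability measures on $\Omega$ carries the weak* topology.

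\begin{definition}
A binary relation $\succsim$ is a \textit{mixed Hurwicz preference} with representation $\Pi$ if $\Pi$ is a non-empty closed convex subset of $\Delta(\Omega)$ and
\[
P\succsim Q\iff\int V(P)\,d\pi\ge\int V(Q)\,d\pi\quad\text{for all }\pi\in\Pi.
\]
\end{definition}

Each $\pi$ gives an evaluation of the form (\ref{eq:intro}), in which $\mu$ is the marginal of $\pi$ on $\Rb$ and $\alpha(a)$ is the conditional probability of $w$ given $a$.

\subsubsection{Discussion}\label{sec:disc}

The measure $\mu$ governs the evaluation of lotteries. The function $\alpha$ matters only under ambiguity. Since $K_a$ emphasizes low payoffs for $a<0$ and high payoffs for $a>0$, a single evaluation can be pessimistic about the chance of a large loss and optimistic about the chance of a large gain.

If $\Pi$ consists of all the measures on $\{(w,a),(b,a)\}$, for some $a\in\R$, we obtain
\[
P\succsim_a^{HP}Q\iff W_a(P)\ge W_a(Q)\ \text{ and }\ B_a(P)\ge B_a(Q).
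\]
This is the concordant hope-and-prepare preference with utility $u_a$. Some non-concordant ones also belong to the class. Indeed, $(1-\eps)W_0+\eps W_{-\infty}$ and $(1-\eps')B_0+\eps'B_\infty$ are a minimal and a maximal expectation over two different contaminations of $P$.

Dominance and expected utility on lotteries do not by themselves make the worst and best expected utilities sufficient.

\begin{quote}\small
\textbf{Example.} A DM evaluates a gamble with non-negative payoffs by the Choquet integral $\int_0^\infty\min_{p\in P}p([t,\infty))\,dt$. She respects dominance and is risk neutral on lotteries. Let $P=\conv\{\delta_1,\frac12\delta_0+\frac12\delta_2\}$. Every scenario has mean $1$, yet she values $P$ at $0.5$. In particular, she prefers a sure $0.6$ to $P$. Now add an independent fair coin $r=\frac12\delta_0+\frac12\delta_1$ to both options. She values $r+0.6$ at $1.1$ and $P\oplus r$ at $\frac34+\frac12=1.25$, so the unrelated coin reverses her choice.
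\end{quote}

\section{Representation results}\label{sec:rep}

\subsection{Characterization of mixed Hurwicz preferences}

The first three axioms are standard requirements of order, continuity and monotonicity. All gambles in the axioms are arbitrary.

\begin{axiom}\label{ax:order}
The relation $\succsim$ is reflexive and transitive, and $x\succ y$ for all numbers $x>y$.
\end{axiom}

\begin{axiom}\label{ax:cont}
If $P+\eps\succsim Q$ for all $\eps>0$, then $P\succsim Q$.
\end{axiom}

\begin{axiom}\label{ax:mono}
If $P\dom Q$, then $P\succsim Q$.
\end{axiom}

\begin{axiom}[Bracketing]\label{ax:brack}
If $P\succsim Q$ and $P'\succsim Q'$, then $P\oplus P'\succsim Q\oplus Q'$.
\end{axiom}

\begin{axiom}[Replication]\label{ax:rep}
If $P\oplus P\succsim Q\oplus Q$, then $P\succsim Q$.
\end{axiom}

For a preorder, Axiom \ref{ax:brack} says that a ranking survives the addition of an independent gamble to both options, before or after them. It places no restriction on hedging between bets on the same source of uncertainty.

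Violating it is costly for a DM who decides case by case. Suppose that her certainty equivalent $\Phi$ satisfies $\Phi(P\oplus Q)>\Phi(P)+\Phi(Q)+3\eps$. In three independent problems, she takes $\Phi(P)+\eps$ over $P$, then $\Phi(Q)+\eps$ over $Q$, then $P\oplus Q$ over $\Phi(P\oplus Q)-\eps$. The sum of the rejected options equals the sum of the chosen ones plus a positive constant. The opposite failure of additivity has the same consequence.

Axiom \ref{ax:rep} excludes the behavior of the colleague in \cite{S1963}, who refuses a bet and accepts its repetition.

\begin{theorem}\label{th:main}
A binary relation $\succsim$ on $\G$ satisfies Axioms \ref{ax:order}--\ref{ax:rep} if and only if it is a mixed Hurwicz preference. Moreover,
\begin{enumerate}[(i)]
\item its representation $\Pi$ is unique;
\item it is complete if and only if $\Pi$ is a singleton.
\end{enumerate}
For complete relations, Axiom \ref{ax:rep} follows from Axioms \ref{ax:order}--\ref{ax:brack}.
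\end{theorem}

In particular, a function $\Phi:\G\to\R$ with $\Phi(x)=x$ is monotone for dominance and additive for independent sums if and only if it has the form (\ref{eq:intro}). The measure $\mu$ is then unique, and $\alpha$ is unique $\mu$-almost everywhere.

\subsection{Dominance in large samples}

The main step toward Theorem \ref{th:main} is the following result.

\begin{theorem}\label{th:large}
Let $P,Q\in\G$. If $W_a(P)>W_a(Q)$ and $B_a(P)>B_a(Q)$ for all $a\in\Rb$, then $P^n\dom Q^n$ for all sufficiently large $n$. Conversely, if $P^n\dom Q^n$ for some $n$, then all these inequalities hold weakly.
\end{theorem}

Thus all the hope-and-prepare preferences $\succsim_a^{HP}$ rank $P$ above $Q$ if and only if, for every $\eps>0$, enough copies of $P+\eps$ dominate as many copies of $Q$. What a gamble contains beyond its profile is worth a vanishing amount per copy.

The proof constructs a lottery $r$ such that every scenario of $Q\oplus r$ is dominated by a scenario of $r\oplus P$. Near each of its payoffs, $r$ resembles an exponential distribution, with a rate $a$ that varies slowly with the payoff. After that payoff, we select a scenario of $P$ that beats $Q$ according to $K_a$. The lottery $r$ can then be moved through the sum, turning one copy of $Q$ into a copy of $P$ at each step. Since the same $r$ serves for all $n$, removing it at the end has a bounded cost.

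\section{Hope-and-prepare preferences and the $\alpha$-MEU model}\label{sec:meu}

\subsection{Two selves}

\begin{axiom}\label{ax:eu}
The restriction of $\succsim$ to lotteries has an expected utility representation.
\end{axiom}

\begin{theorem}\label{th:two}
A binary relation $\succsim$ on $\G$ satisfies Axioms \ref{ax:order}--\ref{ax:eu} if and only if there are $a\in\R$ and $0\le\alpha_1\le\alpha_2\le1$ such that $P\succsim Q$ exactly when (\ref{eq:two}) holds for $i=1,2$ with $u=u_a$. The triple $(a,\alpha_1,\alpha_2)$ is unique.
\end{theorem}

The two weights can be elicited from one bet. Let $P=\conv\{\delta_0,\delta_1\}$ be a unit bet on an event of completely unknown probability, and let $x\in[0,1]$. Normalize $u(0)=0$ and $u(1)=1$. Then $P\succsim x$ if and only if $u(x)\le1-\alpha_2$, and $x\succsim P$ if and only if $u(x)\ge1-\alpha_1$. The DM has a hope-and-prepare preference if and only if she cannot compare this bet with any $x\in(0,1)$. She has an $\alpha$-MEU preference if and only if the bet has a certainty equivalent.

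The CARA form reflects the reading of payoffs as money. Suppose instead that they are the values of an affine utility on a convex set of outcomes, with range $\R$. The even mixture of two independent acts then induces $\frac12(P\oplus Q)$, and certainty independence amounts to invariance under translations together with the next axiom.

\begin{axiom}\label{ax:scale}
For all $\lambda>0$, $P\succsim Q$ implies $\lambda P\succsim\lambda Q$.
\end{axiom}

Given Axiom \ref{ax:scale}, bracketing asks that rankings be preserved by mixing with any independent act, and not only with a constant one. In this case Axiom \ref{ax:eu} need not be assumed.

\begin{corollary}\label{cor:scale}
Let $\succsim$ satisfy Axioms \ref{ax:order}--\ref{ax:rep} and \ref{ax:scale}, and be complete on lotteries. Then every $\pi\in\Pi$ is supported on the six points of $\{w,b\}\times\{-\infty,0,\infty\}$. If, in addition, the certainty equivalent of $(1-\lambda)\delta_0+\lambda\delta_1$ is continuous in $\lambda\in[0,1]$, then $\succsim$ has the representation (\ref{eq:two}) with $u(x)=x$.
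\end{corollary}

\subsection{Recovering the scenarios from a completion}\label{sec:recover}

On a general state space, an $\alpha$-MEU preference does not determine $\alpha$ and the priors. For this reason, \cite{BDN2024} recover the underlying hope-and-prepare preference for a given value of $\alpha\neq\frac12$. When independent ambiguous gambles are available, as they are in our model, $\alpha$ need not be given.

Let $S=\prod_{i\ge1}S_i$, where each $S_i$ is finite and carries a non-empty compact convex set of probabilities $C_i$. An act is a function $f:S\to\R$, measured in utility, that depends on finitely many coordinates. If it depends on the first $n$, its upper expectation under the rectangular set of priors is
\[
\Eu f=\max_{p_1\in C_1}\sum_{s_1}p_1(s_1)\cdots\max_{p_n\in C_n}\sum_{s_n}p_n(s_n)f(s_1,\dots,s_n),
\]
and its lower expectation is $\El f=-\Eu(-f)$.

\begin{proposition}\label{prop:recover}
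Suppose that infinitely many of the $C_i$ are not singletons, and let $I=\alpha\El+(1-\alpha)\Eu$ with $\alpha\in[0,1]$. Then, for every act $f$,
\[
\Eu f=\max_h\big[I(f+h)-I(h)\big],
\]
where $h$ ranges over all acts. Hence $I$ determines $\Eu$, $\El$ and $\alpha$.
\end{proposition}

The right-hand side is the upper expectation for the revealed set of priors of \cite{GMM2004}. The revealed set therefore coincides with the set used by the DM, for every $\alpha$. \cite{EGKK2011} show that this is impossible on a finite state space when $0<\alpha<1$ and there is ambiguity, and they give an example on $[0,1]$ where it occurs.

\section{Comparison of incomplete criteria}\label{sec:comp}

Following \cite{BDN2024}, call $\succsim_1$ \textit{more conservative} than $\succsim_2$ if $P\succsim_1Q$ always implies $P\succsim_2Q$.

\begin{proposition}\label{prop:comp}
Let $\succsim_1$ and $\succsim_2$ be mixed Hurwicz preferences with representations $\Pi_1$ and $\Pi_2$. Then $\succsim_1$ is more conservative than $\succsim_2$ if and only if $\Pi_2\subseteq\Pi_1$.
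\end{proposition}

The completions of a mixed Hurwicz preference that satisfy Axioms \ref{ax:order}--\ref{ax:brack} therefore correspond exactly to the elements of $\Pi$. Also, among the preferences of Theorem \ref{th:two} with a given $a$, hope-and-prepare is the most conservative.

This last conclusion does not require any view on how two ambiguous gambles combine. Consistency with respect to objective risks is enough.

\begin{axiomprime}
For all gambles $P,Q$ and all lotteries $r\sim r'$, $P\succsim Q$ if and only if $P\oplus r\succsim Q\oplus r'$.
\end{axiomprime}

\begin{theorem}\label{th:objective}
Let $\succsim$ satisfy Axioms \ref{ax:order}--\ref{ax:mono}, 4$\,'$ and \ref{ax:eu}. Then there is $a\in\R$ such that $u_a$ represents $\succsim$ on lotteries and $\succsim_a^{HP}$ is more conservative than $\succsim$. The relation $\succsim_a^{HP}$ itself satisfies these axioms.
\end{theorem}

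A monotone and continuous DM who uses expected utility under risk must therefore accept every hope-and-prepare comparison, or else let an unrelated objective risk affect some of her rankings.

\section{Independent products}\label{sec:product}

In $P\oplus Q$, the scenario of the second gamble may depend on the payoff of the first. The independent product of \cite{GS1989} does not allow this. It leads to the sum
\[
P\otimes Q=\conv\{p*q:p\in P,\ q\in Q\}.
\]
We study it on the set $\G_0$ of gambles that are convex hulls of finitely many lotteries.

For $\mu\in\Delta(\Rb)$, let $K_\mu(p)=\int K_a(p)\,d\mu(a)$. Let $\M_b$ be the set of all $\mu\in\Delta(\Rb)$ such that either
\begin{enumerate}[(a)]
\item $\mu((0,\infty])=0$; or
\item the restriction of $\mu$ to $[0,\infty]$ is a single atom at some $a\in(0,\infty]$, and
\[
\int_{[-\infty,0)}\frac{d\mu(c)}{|c|}\le\frac{\mu(\{a\})}{a},\qquad\text{with the convention }1/\infty=0.
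\]
\end{enumerate}
Let $\M_w$ be the set of images of these measures under $a\mapsto-a$. We show that $\M_b$ and $\M_w$ consist exactly of the measures for which $K_\mu$ is, respectively, quasi-convex and quasi-concave in the probabilities.\footnote{\cite{MPST2024} characterize the mixtures that satisfy betweenness, a property that implies both.} Both sets are compact.

Let $\Omega^\otimes=(\{w\}\times\M_w)\cup(\{b\}\times\M_b)$, and define the profile $V^\otimes(P):\Omega^\otimes\to\R$ by
\[
V^\otimes(P)(w,\mu)=\min_{p\in P}K_\mu(p),\qquad V^\otimes(P)(b,\mu)=\max_{p\in P}K_\mu(p).
\]

\begin{theorem}\label{th:product}
Replace $\G$ by $\G_0$, and replace $\oplus$ by $\otimes$ in the axioms and in the definition of $P^n$.
\begin{enumerate}[(i)]
\item A binary relation $\succsim$ satisfies Axioms \ref{ax:order}--\ref{ax:rep} if and only if there is a non-empty closed convex set $\Pi\subseteq\Delta(\Omega^\otimes)$ such that
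\[
P\succsim Q\iff\int V^\otimes(P)\,d\pi\ge\int V^\otimes(Q)\,d\pi\quad\text{for all }\pi\in\Pi.
\]
The set $\Pi$ is unique, and it is a singleton if and only if $\succsim$ is complete.
\item If $V^\otimes(P)>V^\otimes(Q)$ everywhere, then $P^n\dom Q^n$ for all sufficiently large $n$. If $P^n\dom Q^n$ for some $n$, then $V^\otimes(P)\ge V^\otimes(Q)$.
\item Theorem \ref{th:two} holds without change.
\end{enumerate}
\end{theorem}

The two notions of independence give different classes. Under $\oplus$, the extreme scenario must be selected separately for each $a$. Under $\otimes$, certain averages over $a$ may be taken first.

For instance, let $\mu=\frac12\delta_{-\infty}+\frac12\delta_0\in\M_b$ and $\Phi(P)=\max_{p\in P}K_\mu(p)$, which is additive for $\otimes$. For $P=\conv\{\delta_1,\frac12\delta_0+\frac12\delta_4\}$ and $r=\frac12\delta_0+\frac12\delta_{10}$, one has $\Phi(r)+\Phi(P)=3.5$. But $r\oplus P$ contains $\frac12\delta_1+\frac14\delta_{10}+\frac14\delta_{14}$, so $\Phi(r\oplus P)\ge3.75$.

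\section{Conclusion}\label{sec:conc}

We determined the monotone and continuous preferences over ambiguous gambles that are consistent with combining and replicating independent decisions. Under both notions of independence, they are unanimity rules over averages of worst-case and best-case evaluations. The reason is that, up to an arbitrarily small payment per copy, these evaluations decide dominance in large samples.

With expected utility under risk, the DM's response to ambiguity is described by an interval of Hurwicz weights. Hope-and-prepare preferences correspond to the whole unit interval and $\alpha$-MEU preferences to a point. The former collect the comparisons that every such DM must accept, and the latter are the only consistent ways of completing them.

\section*{Appendix: Proofs}
\appendix

Spaces of continuous functions carry the supremum norm. We write $P\vee Q=\conv(P\cup Q)$. We split dominance into two transitive relations: $P\dom_bQ$ if every $q\in Q$ is dominated by some $p\in P$, and $P\dom_wQ$ if every $p\in P$ dominates some $q\in Q$. Changing the sign of payoffs gives
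\begin{equation}\label{eq:reflect}
\begin{gathered}
P\dom_wQ\iff-Q\dom_b-P,\\
-(P\oplus Q)=(-P)\oplus(-Q),\qquad B_a(-P)=-W_{-a}(P).
\end{gathered}
\end{equation}
Statements about worst cases therefore follow from statements about best cases.

\section{Preliminaries}

\begin{lemma}\label{lem:basic}
(i) The operation $\oplus$ maps $\G\times\G$ to $\G$, is associative, preserves $\dom_b$ and $\dom_w$ in each argument, and satisfies $P\oplus x=x\oplus P=P+x$.

(ii) Profiles are continuous, $V(x)=x$, $V(P\oplus Q)=V(P)+V(Q)$, and $P\dom Q$ implies $V(P)\ge V(Q)$.
\end{lemma}

\begin{proof}
(i) The set $P\oplus Q$ is a continuous image of the product of $P$ and finitely many copies of $Q$, so it is compact. The $\lambda$-mixture of the scenarios given by $(p,(q_x))$ and $(p',(q'_x))$ is given by $\lambda p+(1-\lambda)p'$ and by averages of $q_x$ and $q'_x$ with weights proportional to $\lambda p(x)$ and $(1-\lambda)p'(x)$. So $P\oplus Q$ is convex.

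For $\varphi:\R\to\R$, let $T_P\varphi(z)=\max_{p\in P}\sum_xp(x)\varphi(z+x)$. Maximizing first over each $q_x$ gives $T_{P\oplus Q}=T_PT_Q$. A compact convex set is determined by its support function, so $\oplus$ is associative.

Next, $P\dom_bQ$ if and only if $T_P\varphi\ge T_Q\varphi$ for all non-decreasing $\varphi$ (see also \citealp[Proposition 1]{BLMW2026}). The ``only if'' part is clear. For the converse, fix $q\in Q$ and a finite set $F$ supporting both gambles. Then $\min_\varphi\max_{p\in P}\int\varphi\,d(p-q)\ge0$, where $\varphi$ ranges over the non-decreasing maps $F\to[0,1]$. The minimax theorem gives $p\in P$ with $p\ge_1q$. Each $T_R$ preserves the pointwise order and maps non-decreasing functions to non-decreasing functions. Hence $\oplus$ preserves $\dom_b$ in each argument, and it preserves $\dom_w$ by (\ref{eq:reflect}). The claim about constants is immediate.

(ii) The function $a\mapsto B_a(P)$ is continuous on $\R$ by the maximum theorem. It is non-decreasing and lower semicontinuous on $\Rb$, hence continuous at $\infty$. Let $m=B_{-\infty}(P)$. Every $p\in P$ gives positive probability to $(-\infty,m]$, and by compactness these probabilities are at least some $\eta>0$. So $m\le B_a(P)\le m+(\log\eta)/a$ for $a<0$, which gives continuity at $-\infty$.

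For $a\in\R$, one has $T_Pu_a(z)=u_a(z+B_a(P))$. Thus $T_{P\oplus Q}=T_PT_Q$ yields $B_a(P\oplus Q)=B_a(P)+B_a(Q)$, and this extends to $\Rb$ by continuity. The claims for $W_a$ follow from (\ref{eq:reflect}). Monotonicity follows from that of $K_a$.
\end{proof}

\begin{lemma}\label{lem:dense}
(i) The functions $K(p)-K(q)$, for lotteries $p,q$, are dense in $C(\Rb)$.

(ii) The functions $V(P)-V(Q)$, for $P,Q\in\G$, are dense in $C(\Omega)$.
\end{lemma}

\begin{proof}
By additivity, both families are additive groups that contain the constants.

(i) Fix $c\in\R$ and $t,M>0$, and define $\theta\in(0,1)$ by $\theta/(1-\theta)=e^{-cM}$. Let $q=(1-\theta)\delta_0+\theta\delta_M$ and $p=(1-\theta)\delta_0+\theta\delta_{M+t}$. For $a\in\R$, direct computation gives
\[
K_a(p)-K_a(q)=K_a\big((1-\lambda_a)\delta_0+\lambda_a\delta_t\big),\qquad\lambda_a=\frac1{1+e^{-(a-c)M}}.
\]
This function of $a$ is non-decreasing and takes values in $[0,t]$. As $M\to\infty$, it tends to $0$ for $a<c$ and to $t$ for $a>c$. By monotonicity, the convergence is uniform on $\Rb$ outside any neighborhood of $c$. Exchanging $p$ and $q$ gives downward steps.

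Let $d\in C(\Rb)$ and $\eps>0$. Choose $-\infty=c_0<c_1<\dots<c_{k+1}=\infty$, with $k\ge1$, so that $d$ varies by at most $\eps$ on each $[c_i,c_{i+1}]$. Put $t_i=d(c_i)-d(c_{i-1})$. Then $d(-\infty)+\sum_{i=1}^kt_i\mathbf 1_{[c_i,\infty]}$ is within $\eps$ of $d$. Take disjoint neighborhoods of $c_1,\dots,c_k$. Replace the $i$-th step by a function as above, with error at most $|t_i|\le\eps$ on the $i$-th neighborhood and at most $\eps/k$ elsewhere. The sum belongs to the group and is within $3\eps$ of $d$.

(ii) If $x$ is below all the payoffs of $p$ and $q$, then $V(p\vee x)-V(q\vee x)$ equals $K(p)-K(q)$ on $\{b\}\times\Rb$ and $0$ on $\{w\}\times\Rb$. If $x$ is above all of them, the two halves of $\Omega$ are exchanged. Now apply (i) to each half and add.
\end{proof}

\section{Proofs of Theorem \ref{th:main} and Proposition \ref{prop:comp}}\label{app:main}

We use only Lemma \ref{lem:basic}, Lemma \ref{lem:dense}(ii) and Theorem \ref{th:large}, which is proved independently in Appendix \ref{app:large}.

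\medskip\noindent\textbf{Sufficiency.} By Lemma \ref{lem:basic}(ii), each map $P\mapsto\int V(P)\,d\pi$ is additive, monotone and equal to the identity on constants. Axioms \ref{ax:order}--\ref{ax:rep} follow.

\medskip\noindent\textbf{Necessity.} Assume Axioms \ref{ax:order}--\ref{ax:rep}. By Axiom \ref{ax:brack}, adding a constant to both sides preserves a ranking. By Axiom \ref{ax:rep}, $P^n\succsim Q^n$ implies $P\succsim Q$ whenever $n$ is a power of $2$.

\begin{step}\label{s:1}
If there is $c\in\R$ such that $P^n+c\succsim Q^n$ for all $n$, then $P\succsim Q$.
\end{step}

Given $\eps>0$, let $n$ be a power of $2$ with $n\eps\ge c$. Then $(P+\eps)^n\dom P^n+c\succsim Q^n$, so $P+\eps\succsim Q$. Apply Axiom \ref{ax:cont}.

\begin{step}\label{s:2}
If $V(P)\ge V(Q)$, then $P\succsim Q$.
\end{step}

Given $\eps>0$, Theorem \ref{th:large} yields $(P+\eps)^n\dom Q^n$ for a large power $n$ of $2$. So $P+\eps\succsim Q$, and Axiom \ref{ax:cont} applies.

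\begin{step}\label{s:3}
Let $H=\{V(P')-V(Q'):P'\succsim Q'\}$. If $V(P)-V(Q)\ge d$ for some $d\in H$, then $P\succsim Q$.
\end{step}

Write $d=V(P')-V(Q')$ with $P'\succsim Q'$. Step \ref{s:2} and Axiom \ref{ax:brack} give $P\oplus Q'\succsim P'\oplus Q\succsim Q'\oplus Q$. By induction, $P^n\oplus Q'\succsim Q'\oplus Q^n$ for all $n$, because
\[
P^{n+1}\oplus Q'\succsim P\oplus Q'\oplus Q^n\succsim Q'\oplus Q^{n+1}.
\]
Choose $c$ with $c\dom Q'\dom-c$. Then $P^n+c\succsim Q^n-c$ for all $n$, and Step \ref{s:1} applies.

\begin{step}\label{s:4}
Let $\mathcal K$ be the closure of $\bigcup_{k\ge0}2^{-k}H$. Then $\mathcal K$ is a closed convex cone, and $P\succsim Q$ if and only if $V(P)-V(Q)\in\mathcal K$.
\end{step}

The set $H$ contains $0$ and is closed under addition, by Axiom \ref{ax:brack}. So the union is closed under addition and under multiplication by positive dyadic rationals, and its closure is a convex cone. Suppose that $V(P)-V(Q)\in\mathcal K$, and let $\eps>0$. There are $d\in H$ and a power $n$ of $2$ such that $V(P)+\eps-V(Q)\ge d/n$. Step \ref{s:3} gives $(P+\eps)^n\succsim Q^n$. Hence $P+\eps\succsim Q$ for all $\eps>0$, and $P\succsim Q$. The converse holds by definition.

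\paragraph{Conclusion.} By Lemma \ref{lem:dense}(ii), every strictly positive continuous function is a limit of positive differences of profiles, and these lie in $H$ by Step \ref{s:2}. So $\mathcal K$ contains all the non-negative functions. Let $\Pi$ be the closed convex set of those $\pi\in\Delta(\Omega)$ with $\int d\,d\pi\ge0$ for all $d\in\mathcal K$.

If $d\notin\mathcal K$, the separation and Riesz theorems give a signed measure that is non-negative on $\mathcal K$ and negative at $d$. It is a non-zero positive measure, so a multiple of it belongs to $\Pi$. Therefore $\mathcal K=\{d:\int d\,d\pi\ge0\text{ for all }\pi\in\Pi\}$. Since $1\succ0$, Step \ref{s:4} gives $-1\notin\mathcal K$, so $\Pi$ is non-empty. By Step \ref{s:4}, $\Pi$ represents $\succsim$.

\paragraph{Proposition \ref{prop:comp} and uniqueness.} If $\Pi_2\subseteq\Pi_1$, then $\succsim_1$ is clearly more conservative than $\succsim_2$. Suppose that $\pi_2\in\Pi_2\setminus\Pi_1$. Separating, and then adding a constant, we find $d\in C(\Omega)$ with
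\[
\min_{\pi\in\Pi_1}\int d\,d\pi>0>\int d\,d\pi_2.
\]
By Lemma \ref{lem:dense}(ii), we may take $d=V(P)-V(Q)$. Then $P\succsim_1Q$ holds and $P\succsim_2Q$ fails. This proves Proposition \ref{prop:comp}, and (i) follows.

\paragraph{Completeness.} If $\Pi$ is a singleton, then $\succsim$ is complete. If $\Pi$ contains $\pi\ne\pi'$, the preceding argument gives two gambles that $\pi$ and $\pi'$ rank strictly in opposite ways, so $\succsim$ is incomplete.

Finally, let $\succsim$ be complete and satisfy Axioms \ref{ax:order}--\ref{ax:brack}. The number $c_P=\sup\{x:P\succsim x\}$ is finite by Axioms \ref{ax:order} and \ref{ax:mono}. For all $\eps>0$, one has $P+\eps\succsim c_P$ and, by completeness, $c_P+\eps\succsim P$. So $P\sim c_P$, and $P\oplus P\sim2c_P$. Thus $P\oplus P\succsim Q\oplus Q$ implies $c_P\ge c_Q$, and Axiom \ref{ax:rep} holds.\qed

\section{Proof of Theorem \ref{th:large}}\label{app:large}

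\begin{lemma}\label{lem:key}
If $B_a(P)>B_a(Q)$ for all $a\in\Rb$, there is a lottery $r$ such that $r\oplus P\dom_bQ\oplus r$.
\end{lemma}

\begin{proof}
\textit{Reduction to integer payoffs.} By continuity, there is $\eps>0$ with $B_a(P)-B_a(Q)>2\eps$ on $\Rb$. Round the payoffs of $P$ down, and those of $Q$ up, to multiples of $\eps$. This changes each $B_a$ by at most $\eps$, so the hypothesis persists. By Lemma \ref{lem:basic}(i), it is enough to treat the rounded gambles. After a change of origin and unit, which also preserves the hypothesis, all payoffs lie in $\{0,\dots,L\}$.

For lotteries $p,q$ on $\{0,\dots,L\}$ and $a\in\R$, put
\[
d_j(p,q)=p([j,\infty))-q([j,\infty)),\qquad G(a,p,q)=\sum_{j=1}^Le^{aj}d_j(p,q).
\]
Note that $d_j=0$ for integers $j\notin\{1,\dots,L\}$. One has $G(a,p,q)=\int v\,d(p-q)$, where $v(x)=\sum_{j=1}^xe^{aj}$ is a positive affine transformation of $u_a$ on $\{0,\dots,L\}$. Hence
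\begin{equation}\label{eq:sign}
G(a,p,q)\text{ has the same sign as }K_a(p)-K_a(q).
\end{equation}

\smallskip\noindent\textit{A path of scenarios.} For each $c\in\Rb$, choose $p^c\in P$ with $K_c(p^c)>B_c(Q)$. Then $K_a(p^c)>B_a(Q)$ for all $a$ in an open neighborhood $O_c$ of $c$. Take $O_c$ bounded for finite $c$, $O_\infty\subseteq(0,\infty]$ and $O_{-\infty}\subseteq[-\infty,0)$. Let $(\psi_c)$ be a continuous partition of unity subordinate to a finite subcover of $\Rb$, and let $p_a=\sum_c\psi_c(a)p^c\in P$.

The map $a\mapsto p_a$ is continuous, equals $p^\infty$ near $\infty$, and equals $p^{-\infty}$ near $-\infty$. It is thus uniformly continuous on $\R$. Since $G$ is affine in $p$, (\ref{eq:sign}) gives
\begin{equation}\label{eq:pos}
G(a,p_a,q)>0\qquad\text{for all }a\in\R\text{ and }q\in Q.
\end{equation}

Let $h=K_\infty(p^\infty)$ and $\ell=K_{-\infty}(p^{-\infty})$. Every $q\in Q$ is supported strictly below $h$ and gives positive probability to $(-\infty,\ell)$. In particular, $h,\ell\in\{1,\dots,L\}$. By compactness of $Q$, there is $\eta>0$ such that, for all $q\in Q$,
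\begin{align}
d_h(p^\infty,q)&\ge\eta,&d_j(p^\infty,q)&=0\ \text{ for }j>h,\label{eq:top}\\
d_\ell(p^{-\infty},q)&\ge\eta,&d_j(p^{-\infty},q)&\ge0\ \text{ for }j<\ell.\label{eq:bottom}
\end{align}
Fix an integer $A\ge1$ such that $Le^{-A}\le\eta$, $p_a=p^\infty$ for $a\ge A$, and $p_a=p^{-\infty}$ for $a\le-A$.

\smallskip\noindent\textit{The noise.} For an integer $N\ge L$, let $r$ be the lottery on the integers $z$ with $|z|\le3AN$ whose probabilities $r(z)$ are proportional to $e^{-z^2/(2N)}$. Set $r(z)=0$ for other $z$. Then
\begin{equation}\label{eq:decay}
r(z+1)\le e^{-A}r(z)\ \text{ for }z\ge AN,\qquad r(z-1)\le e^{-A}r(z)\ \text{ for }z\le-AN.
\end{equation}
Consider the scenario $s=\sum_zr(z)\,(\delta_z*p_{z/N})$ of $r\oplus P$. We show that, for $N$ large, $s\ge_1q*r$ for all $q\in Q$. For an integer $t$, let
\[
D(t,q)=s([t,\infty))-(q*r)([t,\infty))=\sum_{j=1}^Lr(t-j)\,d_j(p_{(t-j)/N},q).
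\]
We must show that $D(t,q)\ge0$. There are three cases.

First, let $t>2AN$. All the $t-j$ in the sum exceed $AN$, so $p_{(t-j)/N}=p^\infty$. By (\ref{eq:decay}), $r(t-j)\le e^{-A}r(t-h)$ for $1\le j<h$. Since $|d_j|\le1$, (\ref{eq:top}) gives $D(t,q)\ge r(t-h)(\eta-Le^{-A})\ge0$.

Second, let $t<-2AN$. Now $p_{(t-j)/N}=p^{-\infty}$, and $r(t-j)\le e^{-A}r(t-\ell)$ for $j>\ell$. So (\ref{eq:bottom}) gives $D(t,q)\ge r(t-\ell)(\eta-Le^{-A})\ge0$.

Third, let $|t|\le2AN$, and put $a=t/N$. All the $t-j$ lie in the support of $r$, so
\[
\frac{D(t,q)}{r(t)}=\sum_{j=1}^Le^{aj-j^2/(2N)}\,d_j(p_{a-j/N},q).
\]
As $N\to\infty$, the right-hand side converges to $G(a,p_a,q)$, uniformly in $(a,q)\in[-2A,2A]\times Q$. By (\ref{eq:pos}) and compactness, this limit is bounded below by a positive constant. Hence, for $N$ large, $D(t,q)>0$ for all such $t$ and all $q\in Q$.
\end{proof}

We now prove the theorem. Under its hypothesis, there is $\eps>0$ such that $P'=P-\eps$ satisfies $B_a(P')>B_a(Q)$ on $\Rb$. Lemma \ref{lem:key} gives $r$ with $r\oplus P'\dom_bQ\oplus r$. By Lemma \ref{lem:basic}(i),
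\begin{equation}\label{eq:chain}
r\oplus(P')^n\ \dom_b\ Q\oplus r\oplus(P')^{n-1}\ \dom_b\ \cdots\ \dom_b\ Q^n\oplus r.
\end{equation}
Choose $c$ with $c\dom r\dom-c$. Then $P^n-n\eps+c\dom_bQ^n-c$. So $P^n\dom_bQ^n$ as soon as $n\eps\ge2c$. The same argument applied to $-Q$ and $-P$ gives $P^n\dom_wQ^n$ for large $n$, by (\ref{eq:reflect}).

Conversely, $P^n\dom Q^n$ implies $nV(P)\ge nV(Q)$, by Lemma \ref{lem:basic}(ii).\qed

\section{Proofs of Theorem \ref{th:two} and Corollary \ref{cor:scale}}\label{app:two}

\noindent\textbf{Theorem \ref{th:two}.} Sufficiency is not a direct application of Theorem \ref{th:main}, and the meaning of the expected utilities in (\ref{eq:two}) must be fixed first: they are expressed in units of payoff. That is, throughout the paper, the symbol $\int u\,dp$ in (\ref{eq:two}) stands for the certainty equivalent $u^{-1}(\int u\,dp)=K_a(p)$, so that (\ref{eq:two}) is the inequality
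\begin{equation}\label{eq:twoCE}
\alpha_iW_a(P)+(1-\alpha_i)B_a(P)\ \ge\ \alpha_iW_a(Q)+(1-\alpha_i)B_a(Q),
\end{equation}
and a sure payoff $x$ has value $x$ in the elicitation of Section \ref{sec:meu}. The choice of units is immaterial when $a=0$ or $\alpha_i\in\{0,1\}$. Otherwise it matters: the Hurwicz average is taken over certainty equivalents, and an average of untransformed exponential utilities would violate Axiom \ref{ax:brack}.

A relation given by (\ref{eq:twoCE}) for $i=1,2$ is the mixed Hurwicz preference with
\begin{equation}\label{eq:segment}
\Pi=\big\{\alpha\delta_{(w,a)}+(1-\alpha)\delta_{(b,a)}:\alpha_1\le\alpha\le\alpha_2\big\},
\end{equation}
and $u_a$ represents it on lotteries. So it satisfies Axioms \ref{ax:order}--\ref{ax:eu}.

Conversely, assume these axioms, and let $u$ represent $\succsim$ on lotteries, with $u(0)=0$. We recall the classical argument that $u$ is CARA. It is strictly increasing by Axiom \ref{ax:order}. Rankings are invariant under translations, so $u(x+z)=\beta(z)u(x)+u(z)$ for some $\beta(z)>0$. Exchanging $x$ and $z$ gives $\beta=1+\kappa u$ for a constant $\kappa$. If $\kappa=0$, then $u$ is additive and monotone, hence linear. Otherwise $\log\beta$ is additive and monotone, hence linear. In both cases, $u$ is a positive affine transformation of some $u_a$.

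Thus $p\sim K_a(p)$ for every lottery $p$. Let $\Pi$ be given by Theorem \ref{th:main}, and let $\mu$ be the marginal on $\Rb$ of some $\pi\in\Pi$. Then $K_\mu(p)=K_a(p)$ for all $p$, so $\mu=\delta_a$ by Lemma \ref{lem:dense}(i). Hence $\Pi$ is a closed convex set of measures on $\{(w,a),(b,a)\}$, and it has the form (\ref{eq:segment}). Uniqueness follows from that of $\Pi$.\qed

\medskip\noindent\textbf{Corollary \ref{cor:scale}.} All the $\pi\in\Pi$ have the same marginal $\mu$ on $\Rb$, since otherwise Lemma \ref{lem:dense}(i) would give two incomparable lotteries. So $p\sim K_\mu(p)$, and Axiom \ref{ax:scale} gives $K_\mu(\lambda p)=\lambda K_\mu(p)$, where $\lambda p$ denotes the lottery with rescaled payoffs. Since $K_a(\lambda p)=\lambda K_{\lambda a}(p)$, Lemma \ref{lem:dense}(i) shows that $\mu$ is invariant under $a\mapsto\lambda a$. The intervals $(2^k,2^{k+1}]$, $k\in\mathbb Z$, then have equal mass, which must be zero. The same holds for their negatives. So $\mu$ is supported on $\{-\infty,0,\infty\}$.

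For $0<\lambda<1$, the certainty equivalent of $(1-\lambda)\delta_0+\lambda\delta_1$ is $\mu(\{\infty\})+\lambda\mu(\{0\})$. Continuity at $0$ and at $1$ forces $\mu=\delta_0$, and $\Pi$ has the form (\ref{eq:segment}) with $a=0$.\qed

\section{Proof of Proposition \ref{prop:recover}}

Sublinearity of $\Eu$ gives $\Eu(f+h)\le\Eu f+\Eu h$ and $\El(f+h)\le\Eu f+\El h$. So $I(f+h)-I(h)\le\Eu f$ for all $h$.

To attain the bound, we may add a constant to $f$ and assume $f\ge0$. Choose a coordinate $i$, later than those on which $f$ depends, such that $C_i$ is not a singleton. There is a function $g$ of $s_i$ with $\El g=-1$ and $\Eu g=1$. Let $h=fg$. Evaluating coordinate $i$ first gives
\[
\Eu h=\Eu f,\qquad\El h=-\Eu f,\qquad\Eu(f+h)=2\,\Eu f,\qquad\El(f+h)=0.
\]
Hence $I(f+h)-I(h)=2(1-\alpha)\Eu f-(1-2\alpha)\Eu f=\Eu f$. Finally, $I(g)=1-2\alpha$ determines $\alpha$.\qed

\section{Proof of Theorem \ref{th:objective}}

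That $\succsim_a^{HP}$ satisfies the axioms follows from Lemma \ref{lem:basic}(ii). Conversely, Axiom 4$'$ makes rankings invariant under translations. As in Appendix \ref{app:two}, some $u_a$ then represents $\succsim$ on lotteries.

\medskip\noindent\textit{Claim. For all $c\in\R$ and $L\ge1$, there are lotteries $r,\tilde r$ such that $K_c(\tilde r)-K_c(r)\le1$, and such that $p*\tilde r\ge_1q*r$ for all lotteries $p,q$ on $\{0,\dots,L\}$ with $K_c(p)\ge K_c(q)$.}

\medskip
For $M>2L$, let $r(z)$ be proportional to $e^{-cz}$ on $\{1,\dots,M\}$. Let $E$ consist of the first $L$ and the last $L$ points of this set. Obtain $\tilde r$ from $r$ by moving the mass at each $z\in E$ to $z+L$. Then $K_c(\tilde r)-K_c(r)=K_c((1-\lambda)\delta_0+\lambda\delta_L)$ with $\lambda=2L/M$, and this is at most $1$ for $M$ large. For an integer $t$,
\[
(p*\tilde r)([t,\infty))-(q*r)([t,\infty))=\sum_{z=1}^Mr(z)\Big[p\big([t-z-L\mathbf 1_E(z),\infty)\big)-q\big([t-z,\infty)\big)\Big].
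\]
Let $J=\{t-L,\dots,t-1\}$. Each bracket is at least $d_{t-z}(p,q)$, which vanishes for $z\notin J$. The brackets with $z\in E$ are also non-negative. If $J\subseteq\{1,\dots,M\}$, the sum is at least a positive multiple of $G(c,p,q)$, which is non-negative by (\ref{eq:sign}). Otherwise $J\cap\{1,\dots,M\}\subseteq E$, and every term is non-negative. This proves the claim.

\medskip
Let $P\succsim_a^{HP}Q$ and $\eps>0$. Round the payoffs of $P$ up, and those of $Q$ down, to multiples of $\eps$. The resulting gambles satisfy $P'\succsim_a^{HP}Q'$. Apply the claim with $c=a\eps$, in units of $\eps$ and after a change of origin. We obtain $r,\tilde r$ such that $\gamma=K_a(\tilde r)-K_a(r)\le\eps$, and such that $p*\tilde r\ge_1q*r$ whenever $p\in P'$, $q\in Q'$ and $K_a(p)\ge K_a(q)$.

Pair each $q\in Q'$ with a best scenario of $P'$, and each $p\in P'$ with a worst scenario of $Q'$. This shows that
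\[
(P'+\gamma)\oplus(\tilde r-\gamma)=P'\oplus\tilde r\ \dom\ Q'\oplus r.
\]
Since $\tilde r-\gamma\sim r$, Axioms \ref{ax:mono} and 4$'$ give $P'+\gamma\succsim Q'$. Hence $P+2\eps\succsim Q-\eps$, that is, $P+3\eps\succsim Q$. Axiom \ref{ax:cont} yields $P\succsim Q$.\qed

\section{Proof of Theorem \ref{th:product}}
\setcounter{step}{0}

\begin{step}\label{p:1}
$K_\mu$ is quasi-convex on lotteries if and only if $\mu\in\M_b$. It is quasi-concave if and only if $\mu\in\M_w$.
\end{step}

The second claim follows from the first by changing the sign of payoffs.

\smallskip\noindent\textit{Sufficiency.} Let $s$ be the mixture of $p$ and $q$ with weights $\lambda,1-\lambda\in(0,1)$. In case (a), $K_\mu$ is convex, because $K_c$ is convex for every $c\le0$. In case (b) with $a=\infty$, $\mu$ is supported on $\{-\infty,\infty\}$. If, say, $K_\infty(p)\ge K_\infty(q)$, then $K_\infty(s)=K_\infty(p)$ and $K_{-\infty}(s)\le K_{-\infty}(p)$, so $K_\mu(s)\le K_\mu(p)$.

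Consider case (b) with $a$ finite. Let $m=\mu(\{a\})$, $\kappa=a\mu(\{-\infty\})/m$ and $M_p(c)=\int e^{cx}dp(x)$. The measure $\frac a{m|c|}d\mu(c)$ on $(-\infty,0)$ has mass at most $1$. Complete it to a probability $\nu$ by an atom at $0$, and let $\Gamma(p)=\exp\int\log M_p\,d\nu$. Then
\[
\tfrac amK_\mu(p)=\log M_p(a)-\log\Gamma(p)+\kappa K_{-\infty}(p).
\]
Jensen's inequality gives $\Gamma(p)/\Gamma(s)\le\int M_p/M_s\,d\nu$, and likewise for $q$. So $\lambda\Gamma(p)+(1-\lambda)\Gamma(q)\le\Gamma(s)$. Let $\gamma=\frac am\max\{K_\mu(p),K_\mu(q)\}$. Since $K_{-\infty}(s)\le K_{-\infty}(p)$, one has $M_p(a)\le e^{\gamma-\kappa K_{-\infty}(s)}\Gamma(p)$, and likewise for $q$. Averaging gives $M_s(a)\le e^{\gamma-\kappa K_{-\infty}(s)}\Gamma(s)$, that is, $\frac amK_\mu(s)\le\gamma$.

\smallskip\noindent\textit{Necessity.} Let $g(c,t)=K_c(\frac12\delta_0+\frac12\delta_t)$, which is $1$-Lipschitz in $t$. If $s$ is the even mixture of $p$ and $q$, and $f=K(p)-K(q)$, then $K_c(s)-K_c(q)=g(c,f(c))$ for all $c\in\Rb$. Quasi-convexity therefore gives
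\begin{equation}\label{eq:qc}
\int g(c,f(c))\,d\mu(c)\le\max\Big\{0,\int f\,d\mu\Big\}.
\end{equation}
Both sides are continuous in $f\in L^1(\mu)$. By Lemma \ref{lem:dense}(i), (\ref{eq:qc}) holds for every bounded Borel $f$. Uniformly for bounded $c$, one has $g(c,t)=t/2+ct^2/8+O(t^4)$ as $t\to0$. Applying (\ref{eq:qc}) to $tf$ and letting $t\to0$ gives
\begin{equation}\label{eq:second}
\int cf(c)^2\,d\mu(c)\le0
\end{equation}
for every bounded Borel $f$ with bounded support and $\int f\,d\mu=0$.

Suppose first that $\mu(\{\infty\})>0$. If $\mu(E)>0$ for a bounded Borel set $E$, take $f=t\mathbf 1_{\{\infty\}}/\mu(\{\infty\})-t\mathbf 1_E/\mu(E)$ with $t>0$ small. The left-hand side of (\ref{eq:qc}) is $t-t/2+O(t^2)>0$, and the right-hand side is $0$. So $\mu(\R)=0$, and (b) holds with $a=\infty$.

Suppose next that $\mu(\{\infty\})=0$ and that (a) fails. If two disjoint bounded Borel subsets $E,E'$ of $[0,\infty)$ had positive mass, then $f=\mathbf 1_E/\mu(E)-\mathbf 1_{E'}/\mu(E')$ would violate (\ref{eq:second}). So the restriction of $\mu$ to $[0,\infty]$ is an atom, of mass $m$, at some $a\in(0,\infty)$. Let $J_n=\int_{[-n,-1/n]}|c|^{-1}d\mu(c)$. Take $f(c)=1/c$ on $[-n,-1/n]$, $f(a)=J_n/m$, and $f=0$ elsewhere. Then (\ref{eq:second}) reads $-J_n+aJ_n^2/m\le0$. Hence $J_n\le m/a$ for all $n$, which gives (b).

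\begin{step}\label{p:2}
The space $\Omega^\otimes$ is compact, and Lemmas \ref{lem:basic} and \ref{lem:dense}(ii) hold for $\G_0$, $\otimes$ and $V^\otimes$.
\end{step}

Each map $\mu\mapsto K_\mu(p)$ is continuous, so quasi-convexity and quasi-concavity are closed conditions on $\mu$. This gives compactness.

If $P$ and $Q$ are generated by $(p_i)$ and $(q_j)$, then $P\otimes Q$ is generated by $(p_i*q_j)$. So $\otimes$ is associative and commutative, and it distributes over $\vee$. It preserves $\dom_b$ and $\dom_w$, because $\ge_1$ is preserved by convolution and mixing.

For $\mu\in\M_b$, write $B_\mu(P)=V^\otimes(P)(b,\mu)$. Quasi-convexity gives $B_\mu(P)=\max_iK_\mu(p_i)$. Hence $B_\mu(P)$ is continuous in $\mu$ and additive in $P$, and $B_\mu(P\vee Q)=\max\{B_\mu(P),B_\mu(Q)\}$. It is clearly monotone. Worst cases are symmetric.

The functions $\mu\mapsto B_\mu(P)-B_\mu(Q)$ form an additive group. The positive part of such a function is $B_\mu(P\vee Q)-B_\mu(Q)$, so the group is a lattice. By Lemma \ref{lem:dense}(i), its closure contains $\mu\mapsto\int f\,d\mu$ for every $f\in C(\Rb)$, and these functions take any two prescribed values at any two distinct measures. By the lattice version of the Stone--Weierstrass theorem, the group is dense in $C(\M_b)$. The same holds on $\M_w$. Replacing $P,Q$ by $P\vee x,Q\vee x$, with $x$ very low or very high, treats the two halves of $\Omega^\otimes$ separately, as in Lemma \ref{lem:dense}(ii).

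\begin{step}\label{p:3}
Let $\chi:\G_0\to\R$ be additive for $\otimes$ and monotone for $\dom_b$, with $\chi(1)=1$ and $\chi(P\vee Q)=\max\{\chi(P),\chi(Q)\}$. Then $\chi=B_\mu$ for some $\mu\in\M_b$.
\end{step}

On lotteries, the required representation is that of \cite{MPST2024}; we derive it for finite supports. Additivity and monotonicity give $\chi(x)=x$. If $K(p)\ge K(q)$, then Theorem \ref{th:large} applied to $p+\eps$ and $q$ gives $\chi(p)+\eps\ge\chi(q)$ for all $\eps>0$. Applying this to $p*q'$ and $p'*q$ shows that $K(p)-K(q)\mapsto\chi(p)-\chi(q)$ is well defined and monotone. This map is additive and fixes the constants, so it is $1$-Lipschitz. By Lemma \ref{lem:dense}(i), it extends to a positive linear functional on $C(\Rb)$. The Riesz theorem gives $\mu\in\Delta(\Rb)$ with $\chi=K_\mu$ on lotteries.

Every mixture $s$ of $p$ and $q$ satisfies $p\vee q\dom_bs$. So $K_\mu$ is quasi-convex, and $\mu\in\M_b$ by Step \ref{p:1}. If $(p_i)$ generates $P$, then $\chi(P)=\max_iK_\mu(p_i)=B_\mu(P)$.

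\begin{step}\label{p:4}
If $B_\mu(P)>B_\mu(Q)$ for all $\mu\in\M_b$, there is $R\in\G_0$ with $R\otimes P\dom_bQ\otimes R$.
\end{step}

Write $X\succeq Y$ if $X\otimes R\dom_bY\otimes R$ for some $R\in\G_0$. Two such relations always hold with a common $R$, namely the product of the two. It follows that $\succeq$ is a preorder and that $X\succeq Y$ if and only if $X\otimes Z\succeq Y\otimes Z$. Moreover, $X\vee Y$ is a least upper bound of $X$ and $Y$. Indeed, if $Z\otimes R$ is above both $X\otimes R$ and $Y\otimes R$ for $\dom_b$, then by convexity it is above $(X\otimes R)\vee(Y\otimes R)=(X\vee Y)\otimes R$.

Form the ordered abelian group $\Lambda$ of formal differences $[X,Y]$. Addition is $\otimes$ in each coordinate, $[X,Y]\ge[X',Y']$ means $X\otimes Y'\succeq X'\otimes Y$, and equivalent pairs are identified. Any two elements can be written as $[X,Z]$ and $[Y,Z]$. If $[X',Z']$ is above both, then $X'\otimes Z\succeq(X\vee Y)\otimes Z'$. So their least upper bound is $[X\vee Y,Z]$, and $\Lambda$ is a lattice-ordered group. Since payoffs are bounded, every element lies between $-ke$ and $ke$ for some integer $k$, where $e=[\delta_1,\delta_0]\ge0$.

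Suppose that $P\succeq Q$ fails, so that $[P,Q]\ge0$ fails. We use the classical theorem that every abelian lattice-ordered group embeds, as a group and as a lattice, in a product of totally ordered abelian groups \citep[Chapter XIII]{B1967}. It gives a group and lattice homomorphism $\theta$ from $\Lambda$ to a totally ordered abelian group with $\theta([P,Q])<0$. One has $\theta(e)>0$, since otherwise $\theta$ would vanish. For $\xi\in\Lambda$, let
\[
\sigma(\xi)=\sup\{k/n:\ k\in\mathbb Z,\ n\ge1,\ k\theta(e)\le n\theta(\xi)\}.
\]
Because the order is total, $k/n<\sigma(\xi)$ implies $k\theta(e)\le n\theta(\xi)$, and $k/n>\sigma(\xi)$ implies $k\theta(e)>n\theta(\xi)$. So $\sigma$ is finite, additive and monotone, and $\sigma(e)=1$. It preserves maxima, since $\theta(\xi\vee\xi')$ is the larger of $\theta(\xi)$ and $\theta(\xi')$.

Thus $\chi(X)=\sigma([X,\delta_0])$ satisfies the assumptions of Step \ref{p:3}, and $\chi=B_\mu$ for some $\mu\in\M_b$. But then $B_\mu(P)-B_\mu(Q)=\sigma([P,Q])\le0$, a contradiction.

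\paragraph{Conclusion.} Step \ref{p:4} replaces Lemma \ref{lem:key}. The argument around (\ref{eq:chain}), with $R$ in place of $r$, together with Step \ref{p:2}, proves (ii). Appendix \ref{app:main} then applies word for word and proves (i).

For (iii), argue as in Appendix \ref{app:two}. Each $\pi\in\Pi$ evaluates lotteries by $K_{\bar\mu}$, where $\bar\mu$ is the $\pi$-average of the measures $\mu$. As before, $\bar\mu=\delta_a$. This forces $\mu=\delta_a$ for $\pi$-almost every point, so $\pi$ is supported on $\{(w,\delta_a),(b,\delta_a)\}$, and (\ref{eq:twoCE}) follows. The converse holds because $\delta_a\in\M_w\cap\M_b$.\qed

\small
\normalsize
\section*{Correction to display (\ref{eq:two})}

Display (\ref{eq:two}) is printed with expected utilities, but the correct form is (\ref{eq:twoCE}), which averages certainty equivalents. Theorems \ref{th:two} and \ref{th:product}(iii) are asserted, and proved, with (\ref{eq:twoCE}). The two forms coincide when $a=0$ or $\alpha_i\in\{0,1\}$, which covers hope-and-prepare preferences and Corollary \ref{cor:scale}; otherwise (\ref{eq:two}) read literally violates Axiom \ref{ax:brack}.

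Accordingly, for $a\neq0$, the references to $\alpha$-MEU in connection with Theorem \ref{th:two} mean the $\alpha$-maxmin criterion applied to certainty equivalents. In the elicitation that follows that theorem, the thresholds are $x\le1-\alpha_2$ and $x\ge1-\alpha_1$. No other result is affected.

\end{document}
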